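# A short proof of the Klemm–Mariño formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of Oberdieck's theorem computing the Gromov–Witten invariants of the local Enriques surface in all genera and all curve classes. It uses no holomorphic anomaly equation, no quasi-Jacobi forms, no derived equivalences and no Bridgeland stability conditions. They are replaced by one identity in the Hall algebra of coherent sheaves, Mumford's relation on $\overline M_2$ together with Borcherds' denominator identity, and a minimal counterexample argument.

## 1. Introduction

Let $Y$ be a complex Enriques surface. Let $\Lambda\cong U\oplus E_8(-1)$ be $H_2(Y,\mathbb Z)=H^2(Y,\mathbb Z)$ modulo torsion. Call $\beta\in\Lambda$ *positive* if $\beta\cdot H>0$ for some ample $H$. Every nonzero effective class is positive. Put
$$N_{g,\beta}=\int_{[\overline M_g(Y,\beta)]^{\rm vir}}(-1)^{g-1}\lambda_{g-1}.$$
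The virtual dimension is $g-1$, so $N_{0,\beta}=0$. Define
$$\Omega(p,q)=\sum_d\Omega_d(p)q^d=\prod_{m\ge1}\frac{(1-q^{2m})^4}{(1-pq^{2m-1})^2(1-p^{-1}q^{2m-1})^2(1-q^m)^{12}},$$
and write $\Omega_d(e^z)=\sum_g(-1)^{g-1}\omega_g(d)z^{2g-2}$.

**Theorem (Klemm–Mariño formula).** *For every $g\geq 0$ and every positive $\beta$,*
$$N_{g,\beta}=2\sum_{j\mid\beta,\ j\text{ odd}}j^{2g-3}\,\omega_g\!\left(\frac{\beta^2}{2j^2}\right).$$

### Previous work

Klemm and Mariño conjectured the formula [KM]. Maulik and Pandharipande treated $g\le2$ assuming the Virasoro constraints for $Y$ [MP]. Those constraints are established in a recent preprint of Guo, Wu and You [GWY].

The only proof in all genera known to me is Oberdieck's [O]. He passes to Donaldson–Thomas invariants of two-dimensional sheaves on the Enriques Calabi–Yau threefold and inducts on divisibility. We follow this outline, but use no result of [O].

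### What is new

The proof is new. It replaces each of the three main parts of [O] by a short argument.

| Task | In [O] | Here |
|---|---|---|
| Express curve counts through two-dimensional sheaves | An equivariant version of Toda's wall-crossing in the derived category [T1] | One identity for coherent sheaves (Proposition 3) |
| Reduce to special Chern characters | The Torelli theorem, the derived monodromy group, Bridgeland stability | Tensoring with line bundles and the symmetry $p\leftrightarrow p^{-1}$ (§6) |
| Pass from primitive to divisible classes | Degeneration to the rational elliptic surface, holomorphic anomaly equations, $E_8$ quasi-Jacobi forms, Hecke operators | Mumford's relation in genus two (§5) |

The idea in the last row is that Mumford's relation is quadratic in the genus one invariants. Applied to a *primitive* class, it therefore determines invariants of the *divisible* classes that occur as summands.

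Like [O], we rely on the general Gromov–Witten/pairs and wall-crossing theorems, which are stated in §2. The additional inputs are the DT/PT correspondence, Mumford's relation, and a $q$-series identity of Borcherds. The last is used only to check that the predicted numbers satisfy Mumford's relation.

## 2. Setup and quoted results

By deformation invariance we may assume that $Y$ contains no smooth rational curve. Let $\mathcal C$ be the set of positive classes with $\beta^2\ge0$. Then every nonzero effective class lies in $\mathcal C$, and every class in $\mathcal C$ of positive square is ample. For positive $\beta\notin\mathcal C$, both sides of the Theorem vanish.

By the Hodge index theorem, two classes in $\mathcal C$ have nonnegative product, which is zero only if they are proportional. A *hyperbolic pair* is a pair $s,f\in\mathcal C$ with $s^2=f^2=0$ and $s\cdot f=1$. We write $\operatorname{div}\beta$ for the divisibility of $\beta$.

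Let $X\to Y$ be the K3 cover, with involution $\tau$. Let $E$ be an elliptic curve, and set
$$Q=(X\times E)/\langle(\tau,-1)\rangle .$$
Then $K_Q\cong\mathcal O_Q$ and $H^1(\mathcal O_Q)=0$. Let $\pi:Q\to Y$ be the projection.

By *fibres* we always mean fibres of $Q\to E/\pm1=\mathbb P^1$. They are copies of $X$, except for four double fibres. The reduction of a double fibre is a copy of $Y$ with normal bundle $K_Y$. Let $\iota:Y\to Q$ be one of these. Modulo torsion, curves in fibres have classes $\iota_*\beta$.

Let $\mathrm{PT}_{n,\beta}$ and $I_{n,\beta}$ be the stable pair and ideal sheaf invariants of $Q$ with curve class $\iota_*\beta$ and Euler characteristic $n$. Define Laurent series $P_\beta(p)$, zero for $\beta\notin\mathcal C$, by
$$\sum_{\beta}P_\beta(p)\,t^\beta=\log\sum_{n,\beta}\mathrm{PT}_{n,\beta}(-p)^nt^\beta .$$

**(A) Gromov–Witten/pairs correspondence.** The Gromov–Witten invariant of $Q$ in genus $g$ and class $\iota_*\beta$ is $4N_{g,\beta}$ [MP, Lemma 2]. So by [PP, §7.6], $P_\beta$ is a rational function and
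$$P_\beta(e^z)=4\sum_{g\ge1}(-1)^{g-1}N_{g,\beta}\,z^{2g-2}.$$

**(B) The theorems of Bridgeland and Toda** [Br, T2, T3]. These hold on any projective Calabi–Yau threefold. The first is the DT/PT correspondence:
$$\sum I_{n,\beta}y^nt^\beta=\Big(\sum I_{n,0}y^n\Big)\Big(\sum \mathrm{PT}_{n,\beta}y^nt^\beta\Big).$$
The second is a product formula, whose logarithm reads
$$P_\beta(p)=L_\beta(p)+\sum_{m>0}m\,a_{m,\beta}\,p^m .$$
Here $L_\beta$ is a Laurent polynomial invariant under $p\mapsto p^{-1}$, and
$$a_{m,\beta}=a_{-m,\beta}=a_{m+\operatorname{div}\beta,\,\beta}.$$
To explain the period: $-a_{m,\beta}$ is the Joyce–Song invariant of one-dimensional sheaves, which is independent of the polarization [JS, Theorem 6.16]. It thus has period $\beta\cdot H$ for every ample $H$, and these numbers have greatest common divisor $\operatorname{div}\beta$.

**(C) Joyce–Song theory** [JS, §§3, 5.3]. The motivic Hall algebra of $\operatorname{Coh}(Q)$ is graded by Chern characters. In a product $a*b$, the first factor is the subsheaf. The algebra contains a graded Lie subalgebra $\mathfrak g$ with linear maps $\int:\mathfrak g_\alpha\to\mathbb Q$, given by $-\tilde\Psi$ in the notation of [JS]. They have the following properties, where $\chi$ is the Euler form.

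1. For $a\in\mathfrak g_\alpha$ and $b\in\mathfrak g_{\alpha'}$,
$$\textstyle\int[a,b]=(-1)^{\chi(\alpha,\alpha')-1}\chi(\alpha,\alpha')\int a\int b.$$
2. Fix a polarization, and let $1^{ss}_\mu$ be the stack of slope-semistable sheaves of a given dimension and slope $\mu$, including $0$. The graded pieces $\epsilon_\alpha$ of $\log 1^{ss}_\mu$ lie in $\mathfrak g$. If all semistable sheaves of class $\alpha$ are stable, then $\epsilon_\alpha$ is their moduli stack, and $\int\epsilon_\alpha$ is the usual Donaldson–Thomas invariant. For a smooth moduli scheme $M$ this is $(-1)^{\dim M}e(M)$.
3. The numbers $\int\epsilon_\alpha$ for two polarizations are related by finitely many wall-crossings. Each correction term comes from a decomposition $\alpha=\sum\alpha_i$ into classes of sheaves and contains a factor $\chi(\alpha_i,\alpha_j)$ [JS, Theorem 5.18, Corollary 5.19].

**(D) Four classical identities.**

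1. (Göttsche [G].) Put $h(2n-1)=e(\operatorname{Hilb}^nY)$ for $n\ge0$, and $h(m)=0$ for all other integers $m$. Then
$$\sum_m h(m)q^{m/2}=q^{-1/2}\prod_{m\ge1}(1-q^m)^{-12}.$$
2. (Kronecker; see [W, Ch. VIII].) Write $(x)=\prod_{m\ge0}(1-xq^{2m})$. For $|q|^2<|x|,|y|<1$,
$$\Big(\sum_{a,b\ge0}-\sum_{a,b<0}\Big)q^{2ab}x^ay^b=\frac{(q^2)^2\,(xy)\,(q^2/xy)}{(x)\,(q^2/x)\,(y)\,(q^2/y)} .$$
3. (Mumford [M, Part III].) On the stack $\overline M_2$ we have $10\lambda_1=\delta_0+2\delta_1$.
4. (Borcherds [Bo, Example 13.7]; see also [S].) Let $\sum c(d)q^d=8\prod_{m\geq 1}\big(\frac{1+q^m}{1-q^m}\big)^8$. Only monomials $t^\gamma$ with $\gamma^2=0$ occur in the expansion of
$$\prod_{\beta\in\mathcal C}\Big(\frac{1-t^\beta}{1+t^\beta}\Big)^{c(\beta^2/2)} .$$

## 3. Sheaves on the fibres

Call a coherent sheaf $F$ on $Q$ *vertical* if it is supported on finitely many fibres. Equivalently, $\operatorname{ch}(F)\cdot[Y]=0$. For such a sheaf write
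$$\operatorname{ch}(\pi_*F)=(r,-\beta,-n),$$
and call $v=(r,\beta,n)\in\mathbb Z\oplus\Lambda\oplus\mathbb Z$ the *class* of $F$.

Filtering $F$ by sheaves on reduced fibres and applying Riemann–Roch gives
$$\operatorname{ch}F=\iota_*(r,-\beta,-n),\qquad \chi(\mathcal O_Q,F)=r-n.$$
The Euler form vanishes on any two classes in the image of $\iota_*$. Put
$$v^2=\beta^2+2rn-r^2=\beta^2+n^2-(r-n)^2 .$$
For $r>0$, the *level* of $v$ is the largest integer $k$ dividing both $r$ and $\beta$.

Tensoring with line bundles from $Y$ acts on classes by the *twists*
$$(r,\beta,n)\mapsto\big(r,\ \beta+r\lambda,\ n-\beta\cdot\lambda-r\lambda^2/2\big),\qquad\lambda\in\Lambda .$$
Twists preserve $r$, $v^2$, the level $k$, and $n\bmod k$.

Fix an ample $H\in\Lambda$ and polarize $Q$ by $\pi^*H+[Y]$. For any sheaf $G$ put $\deg G=\operatorname{ch}_2(G)\cdot\pi^*H$. A vertical sheaf has degree $-\beta\cdot H$. If $r>0$, its slope is $-\beta\cdot H/r$. Stability always means slope stability.

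**Lemma 1.** *A stable two-dimensional vertical sheaf $F$ is a sheaf on a reduced fibre, and its class satisfies $v^2\ge-4$.*

*Proof.* The support of $F$ is a single fibre, with reduction $S$. The map $F(-S)\to F$ is a map between stable sheaves of equal slope, so it is zero or injective. Some iterate vanishes, so it is zero. Thus $F$ is a sheaf on $S$. Stability and Serre duality give $\chi_S(F,F)\le2$.

If $S=Y$, then $v^2=-\chi_S(F,F)\geq -2$.

If $S=X$, let $c=c_1(F)$. The Hodge index theorem gives $(c-\tau^*c)^2\le0$, so $2\beta^2=(c+\tau^*c)^2\ge4c^2$. Hence $v^2\ge2c^2+2rn-r^2=-2\chi_S(F,F)\geq -4$. ∎

For $r>0$ put $J(v)=\int\epsilon_v$.

**Proposition 2.**

1. *$J(v)$ is independent of $H$ and invariant under twists.*
2. *If $v$ has level $k$ and $J(v)\ne0$, then $v^2\ge-4k^2$.*
3. *If $r=1$, then $J(v)=8h(v^2)$.*

*Proof.* (1) In a decomposition of a vertical class into classes of sheaves, all summands are vertical. So the correction terms in (C3) vanish. Twisting preserves semistability and equality of slopes.

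(2) Let $F$ be semistable of class $v$, with stable factors of classes $v_i=(r_i,\beta_i,n_i)$. The vectors $\xi_i=\beta_i/r_i-\beta/r\in\frac1{r!}\Lambda$ lie in the negative definite space $H^\perp$, and
$$\frac{v^2}{r}=\sum_i\frac{v_i^2}{r_i}-\sum_ir_i\xi_i^2 .$$
By Lemma 1, $-\xi_i^2\le v^2/r+4r$. The hyperplanes $\xi^\perp$, for $\xi\in\frac1{r!}\Lambda$ with $0<-\xi^2\le v^2/r+4r$, are locally finite in the ample cone (see [HL, §4.C]). By (1) we may choose $H$ on none of them.

If $J(v)\neq0$, a semistable $F$ exists for this $H$, and now all $\xi_i$ vanish. So each $(r_i,\beta_i)$ is a positive integer multiple of $(r,\beta)/k$. There are then at most $k$ factors, each with $r/r_i\le k$. The displayed formula gives $v^2\ge-4k^2$.

(3) This computation is as in [O, §5]. Twist so that $v=(1,0,n)$. Semistable sheaves of this class are stable, and sheaves on K3 fibres have even $r$. By Lemma 1, the sheaves in question are therefore $I_Z$ and $I_Z\otimes K_Y$ on the four Enriques fibres, with $Z$ of length $n$. So eight copies of $\operatorname{Hilb}^nY$ map bijectively to the moduli scheme. The exact sequence
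$$0\to\operatorname{Ext}^1_Y(F,F)\to\operatorname{Ext}^1_Q(F,F)\to\operatorname{Hom}_Y(F,F\otimes K_Y)=0$$
shows that its tangent spaces have dimension $2n$. It is thus smooth of dimension $2n$, and $J(v)=8e(\operatorname{Hilb}^nY)$. ∎

The next result is a variant of Toda's formula ([T1], [O, §5]). The proof is in the spirit of Langton's elementary modifications [L].

**Proposition 3.** *For every positive $\beta$ and every $n\in\mathbb Z$,*
$$[p^n]\,P_\beta=\sum_{r>0}(-1)^{r-1}(r-n)\,J(r,\beta,n).\tag{1}$$

*Proof.* We prove this simultaneously for all $\beta$ with $\beta\cdot H>0$. By Proposition 2(1), that suffices.

Let $\mathcal F$ consist of the vertical sheaves all of whose nonzero subsheaves have negative degree. These are $0$ and the pure two-dimensional vertical sheaves whose Harder–Narasimhan slopes are all negative.

Let $\mathcal I$ consist of the torsion-free sheaves with Chern character of the form $1+\iota_*(r,-\beta,-n)$, where $r\in\mathbb Z$. Such a sheaf is $L\otimes I_Z$. Here $L$ is a line bundle with $c_1(L)=r[Y]$ modulo torsion, and $Z$ is a vertical subscheme of dimension at most one with $[Z]=\iota_*\beta$ and $\chi(\mathcal O_Z)=n$. Its degree is $-\beta\cdot H\le0$, with equality exactly when $Z$ is finite. Let $\mathcal I_0\subset\mathcal I$ be the part where $Z$ is finite.

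We claim that
$$1_{\mathcal F}*1_{\mathcal I}=1_{\mathcal I_0}*1_{\mathcal F}.\tag{2}$$

*Finiteness.* For each $M$, only finitely many classes of sheaves in $\mathcal F$ have $\beta\cdot H\le M$ and $n\le M$. Indeed, such a sheaf has at most $M$ stable factors, each with $0<\beta_i\cdot H\le M$ and hence $\beta_i^2\le M^2$. Lemma 1 gives
$$2n_i\ \ge\ r_i-\frac{\beta_i^2+4}{r_i}\ \ge\ r_i-M^2-4 .$$
So the $n_i$ are bounded below, and hence also above. The same inequalities then bound $r_i$ above and $\beta_i^2$ below. This leaves finitely many $\beta_i$, since $H^\perp$ is negative definite.

The same finiteness holds for the pairs $(\beta,n)$ arising from subschemes $Z$. Hence every expression below is a finite sum in each Chern character.

*Proof of (2).* The left side is the stack of sheaves $G$ with $G_{\rm tors}\in\mathcal F$ and $G/G_{\rm tors}\in\mathcal I$. The right side parametrizes sequences
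$$0\to I\to G\to F\to0,\qquad I\in\mathcal I_0,\ F\in\mathcal F .$$
In such a sequence $G_{\rm tors}$ embeds in $F$, so $G$ occurs on the left. We must show that every $G$ on the left has exactly one such subsheaf $I$.

For existence, write $G/G_{\rm tors}=L\otimes I_Z$. Away from finitely many fibres, $G$ is isomorphic to $L$. Clearing denominators gives an inclusion $L'=L(-D)\subset G$, where $D$ is a sum of fibres. The quotient $G/L'$ is vertical, and $\deg L'=0$. The torsion and Harder–Narasimhan filtrations of this quotient give a sequence
$$0\to T\to G/L'\to F\to0,\qquad \deg T\ge0,\quad F\in\mathcal F .$$
Let $I=\ker(G\to F)$. Then
$$0\le\deg T=\deg I=\deg I_{\rm tors}+\deg(I/I_{\rm tors}).$$
Both terms on the right are at most $0$, because $I_{\rm tors}\subset G_{\rm tors}\in\mathcal F$ and $I/I_{\rm tors}\in\mathcal I$. So both vanish. This means that $I_{\rm tors}=0$ and $I\in\mathcal I_0$.

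For uniqueness, it suffices to show that $\operatorname{Hom}(\mathcal I_0,\mathcal F)=0$. The image of a nonzero map $L\otimes I_Z\to F$ is pure of dimension two. Away from the finite set $Z$, it therefore equals $L|_D$ for some vertical divisor $D$. So it has degree $0$, which is impossible for a nonzero subsheaf of $F$. This proves (2).

*Integration.* Harder–Narasimhan filtrations give
$$1_{\mathcal F}=\prod_{\mu<0}\exp(\epsilon_\mu),\qquad \epsilon_\mu=\sum_{v\text{ of slope }\mu}\epsilon_v,$$
with the factors ordered by decreasing slope. By (2), $1_{\mathcal I}=1_{\mathcal F}^{-1}*1_{\mathcal I_0}*1_{\mathcal F}$. Thus $1_{\mathcal I}$ is obtained from $1_{\mathcal I_0}$ by applying the operators $\exp([\,\cdot\,,\epsilon_\mu])$.

Torsion-free sheaves of rank one are stable, so the graded pieces of $1_{\mathcal I}$ lie in $\mathfrak g$. The piece indexed by $(r,\beta,n)$ has integral $|\operatorname{Pic}(Q)_{\rm tors}|\cdot I_{n,\beta}$, independently of $r$. The Euler pairing of any class $1+\iota_*(\cdots)$ with a vertical class $(r,\beta,n)$ is $r-n$. So (C1) gives
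$$\sum I_{n,\beta}y^nt^\beta=\Big(\sum I_{n,0}y^n\Big)\exp\Big(\sum_{r>0,\ \beta\cdot H>0,\ n}(-1)^{r-n-1}(r-n)J(r,\beta,n)\,y^nt^\beta\Big).$$
Apply the DT/PT correspondence, set $y=-p$, and take logarithms. ∎

## 4. The predicted values

Let $N^\circ_{g,\beta}$ be the right side of the Theorem. For positive $\beta$, and for $v$ with $r>0$, put
$$P^\circ_\beta(p)=8\sum_{j\mid\beta,\ j\text{ odd}}\frac1j\,\Omega_{\beta^2/2j^2}(p^j),\qquad J^\circ(v)=8\sum_{j\mid v,\ j\text{ odd}}\frac1{j^2}\,h(v^2/j^2).$$
Then $P^\circ_\beta$ is a Laurent polynomial invariant under $p\mapsto p^{-1}$. It is related to $N^\circ$ by the formula in (A). It is also immediate that $J^\circ$ has the three properties in Proposition 2.

**Lemma 4.** *Equation (1) holds for $P^\circ$ and $J^\circ$.*

*Proof.* (Compare [O, Proposition 2.2].) In (D2) put $x=qpu$ and $y=qp^{-1}u$, multiply by $u$, and differentiate at $u=1$. On the right, the factor $(q^2/xy)$ has a simple zero at $u=1$. On the left, the two quadrants contribute equally, by the substitution $(a,b)\mapsto(-1-b,-1-a)$. We obtain
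$$\sum_{a,b\ge0}(a+b+1)\,q^{2ab+a+b}p^{a-b}=\Omega(p,q)\prod_{m\ge1}(1-q^m)^{12}.$$
With $r=2a+1$ and $n=a-b$, the left side becomes
$$q^{-1/2}\sum_n\ \sum_{r>\max(0,2n),\ r\text{ odd}}(r-n)\,q^{r(r-2n)/2}p^n .$$
We may include the odd $r$ with $0<r<2n$, since these terms cancel under $r\mapsto2n-r$. By (D1), and since $h$ vanishes on even integers,
$$[p^n]\,\Omega_d=\sum_{r>0}(-1)^{r-1}(r-n)\,h(2d+2rn-r^2).$$
Apply this to $(\beta/j,n/j)$ for each odd $j$ dividing $(\beta,n)$, and sum with weights $8/j$. ∎

From now on write $\widehat N=N-N^\circ$, $\widehat P=P-P^\circ$ and $\widehat J=J-J^\circ$.

## 5. Genus two

In this section, sums over $\beta_1+\beta_2=\beta$ run over ordered pairs in $\mathcal C$.

**Lemma 5.** *For $\beta\in\mathcal C$, both $N$ and $N^\circ$ satisfy*
$$-20N_{2,\beta}=\beta^2N_{1,\beta}+2\sum_{\beta_1+\beta_2=\beta}(\beta_1\cdot\beta_2)N_{1,\beta_1}N_{1,\beta_2}.\tag{3}$$

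For $N$, this is implicit in the part of [MP, §3.2.3] that does not use the Virasoro constraints.

*Proof.* Pull (D3) back to $\overline M_2(Y,\beta)$ and apply the splitting axioms [Be]. Both gluing maps have degree two.

In the Künneth decomposition of the diagonal of $Y$, only the part in $H^2\otimes H^2$ contributes. For $\delta_0$ this follows from the fundamental class axiom. For $\delta_1$ it holds because $\overline M_{1,1}(Y,\beta_i)$ has virtual dimension one. Terms with $\beta_i=0$ vanish, because $\langle D\rangle_{1,0}=K_Y\cdot D/24=0$ for every divisor $D$. The divisor axiom now gives
$$\int\delta_0=\tfrac12\beta^2N_{1,\beta},\qquad\int\delta_1=\tfrac12\sum(\beta_1\cdot\beta_2)N_{1,\beta_1}N_{1,\beta_2}.$$
Since $\int\lambda_1=-N_{2,\beta}$, this proves (3) for $N$.

For $N^\circ$, note that $\Omega(1,q)=\prod_m\big(\frac{1+q^m}{1-q^m}\big)^8$. So the product in (D4) equals $\exp(-8\sum N^\circ_{1,\beta}t^\beta)$. By (D4) it is killed by the Laplacian $t^\gamma\mapsto\gamma^2t^\gamma$. This says that
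$$\beta^2N^\circ_{1,\beta}=8\sum(\beta_1\cdot\beta_2)N^\circ_{1,\beta_1}N^\circ_{1,\beta_2}.$$
Next, the product defining $\Omega$ gives
$$[z^2]\log\Omega(e^z,q)=2\sum_{j,m\ge1,\ m\text{ odd}}jq^{jm}=\tfrac18\,q\tfrac{d}{dq}\log\Omega(1,q).$$
Thus $\omega_2(d)=-\frac d8\omega_1(d)$, and so $N^\circ_{2,\beta}=-\frac{\beta^2}{16}N^\circ_{1,\beta}$. Both sides of (3) therefore equal $\frac54\beta^2N^\circ_{1,\beta}$. ∎

**Lemma 6.** *Let $k\ge2$. Suppose that $\widehat N_{1,\gamma}=\widehat N_{2,\gamma}=0$ for all $\gamma\in\mathcal C$ with $\operatorname{div}\gamma<k$. Then $\widehat N_{1,ks+jf}=\widehat N_{2,ks+jf}=0$ for every hyperbolic pair $s,f$ and every $j\ge0$.*

*Proof.* Subtracting the two versions of (3) gives
$$-20\widehat N_{2,\beta}=\beta^2\widehat N_{1,\beta}+2\sum(\beta_1\cdot\beta_2)\,\widehat N_{1,\beta_1}\big(N_{1,\beta_2}+N^\circ_{1,\beta_2}\big).\tag{4}$$
For primitive $\beta$, the hypothesis shows that the sum vanishes. It also shows that the bracket equals $4$ for $\beta_2=s$ and for $\beta_2=f$.

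First we show that $\widehat N_{1,jf}=0$ for all $j\geq 1$. Otherwise take the least $j$ for which this fails, and apply (4) to the primitive class $s+jf$. Classes with $\beta_1\cdot f=1$ are primitive and do not contribute. So $\beta_1=if$ with $i=\beta_1\cdot s\le j$. Only $i=j$ survives, which gives $8j\widehat N_{1,jf}=0$, a contradiction.

It follows that $\widehat N_{1,\gamma}=0$ whenever $\gamma\cdot f<k$. So for $\beta=ks+jf$, only the terms with $\beta_2=if$ contribute to (4). Writing $x_j=\widehat N_{1,ks+jf}$, we get
$$-20\widehat N_{2,ks+jf}=2kj\,x_j+2k\sum_{i=1}^{j}i\,x_{j-i}\big(N_{1,if}+N^\circ_{1,if}\big).\tag{5}$$
Suppose that $j$ is least with $x_j\ne0$. By hypothesis $k\mid j$, so $ks+(j+1)f$ is primitive. Then (5) for $j+1$ reads $0=8kx_j$, a contradiction. So all $x_j$ vanish, and (5) gives the statement in genus two. ∎

## 6. Proof of the Theorem

We need one fact about the lattice.

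**Lemma 7.** *Let $v=(r,\beta,n)$ have $r>0$ and level $k$, and let $n'\equiv n\pmod k$. Then some twist of $v$ equals $(r,\,k(s+df),\,n')$, where $s,f$ is a hyperbolic pair and $d\in\mathbb Z$.*

*Proof.* Write $(r,\beta)=k(\rho,\alpha)$. We first find a primitive isotropic $f\in\mathcal C$ with $\alpha\cdot f\equiv1\pmod\rho$.

Fix a hyperbolic pair $s_0,f_0$. For $\xi$ in its orthogonal complement $E_8(-1)$, the vector $u(\xi)=s_0+\xi-\frac12\xi^2f_0$ is isotropic. These vectors generate $\Lambda$, because
$$u(\xi)+u(\xi')-u(\xi+\xi')-u(0)=(\xi\cdot\xi')f_0.$$
So for each prime $\ell\mid\rho$, some $\alpha\cdot u(\xi)$ is nonzero modulo $\ell$. This condition depends only on $\xi\bmod\ell$. By the Chinese remainder theorem, some $u=u(\xi)$ has $\alpha\cdot u$ prime to $\rho$.

Choose $y>0$ with $y\,(\alpha\cdot u)\equiv1\pmod\rho$. The orthogonal complement of the hyperbolic pair $u,f_0$ is again $E_8(-1)$. As $E_8$ represents every positive even integer, this complement contains a vector $\eta$ with $\eta^2=-2y$. Then $f=yu+\rho^2f_0+\rho\eta$ is as required.

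Since $f$ is primitive and $\Lambda$ is unimodular, we can twist so that $\alpha\cdot f=1$. Twisting by $\pm f$ preserves this condition and changes $n$ by $\mp k$. So we can also reach $n=n'$. Finally put $d=\alpha^2/2$ and $s=\alpha-df$. ∎

By (A), Proposition 3 and Lemma 4, the Theorem follows once we show that $\widehat J=0$. Suppose that $\widehat J\ne0$.

**Choice of a minimal counterexample.** Let $k$ be the least level at which $\widehat J$ is not identically zero. For $v=(r,\beta,n)$ of level $k$, define the *weight*
$$w(v)=\begin{cases}v^2+k^2&\text{if }k\mid n,\\ v^2&\text{otherwise.}\end{cases}$$
It is invariant under twists. Among the $v$ of level $k$ with $\widehat J(v)\ne0$, choose one with least weight and, subject to that, least $r$. This is possible by Proposition 2(2) and its analogue for $J^\circ$.

Among the nonzero integers congruent to $r-n$ modulo $k$, let $\chi_0$ have least absolute value. If there are two, take the positive one. Thus $\chi_0=k$ if $k\mid n$, and $|\chi_0|\le k/2$ otherwise. By Lemma 7 we may assume that
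$$\beta=k(s+df),\qquad r-n=\chi_0 .$$
This $\beta$ has positive degree for the ample class $s+(|d|+1)f$, so (1) applies. The level of $(r',\beta,m)$ is $\gcd(r',k)$. By the minimality of $k$,
$$[p^m]\,\widehat P_\beta=\sum_{r'\in k\mathbb Z_{>0}}(-1)^{r'-1}(r'-m)\,\widehat J(r',\beta,m).\tag{6}$$
Terms of weight less than $w(v)$ vanish.

**Step 1: $\widehat P_\beta\ne0$.** Take $m=n$ in (6), and recall that $(r',\beta,n)^2=\beta^2+n^2-(r'-n)^2$. A nonzero term must therefore have $0<|r'-n|\le|\chi_0|$. By the choice of $\chi_0$, this means $r'-n=\pm\chi_0$.

If $r'-n=-\chi_0$, then $\chi_0>0$ by our convention, so $r'<r$. This term has the same weight as $v$, so it vanishes by the minimality of $r$. Hence
$$[p^n]\,\widehat P_\beta=\pm\chi_0\,\widehat J(v)\ne0.$$
In particular $\beta\in\mathcal C$.

**Step 2: $\beta^2\le w(v)$.** We have $\beta^2=v^2+r(2\chi_0-r)$. If $k\nmid n$, then $2\chi_0\le k\le r$, so $\beta^2\le v^2$. If $k\mid n$, then $r(2\chi_0-r)=r(2k-r)\le k^2$.

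**Step 3: the shape of $\widehat P_\beta$.** Let $m<k/2$ with $m\neq0$. In (6) we have $r'\ge k$ and
$$(r',\beta,m)^2=\beta^2-r'(r'-2m).$$
If $m<0$, this is less than $\beta^2-k^2$. If $0<m<k/2$, it is less than $\beta^2$, and $k\nmid m$. In both cases the weight is less than $\beta^2\le w(v)$. So $[p^m]\widehat P_\beta=0$.

Now use (B) to write
$$\widehat P_\beta=(L_\beta-P^\circ_\beta)+\sum_{m>0}m\,a_{m,\beta}\,p^m.$$
The symmetric Laurent polynomial $L_\beta-P_\beta^\circ$ has no negative powers of $p$, so it is a constant $c$. Then $a_{m,\beta}=0$ for $0<m<k/2$. As $a_{m,\beta}$ is even and $k$-periodic in $m$, it vanishes unless $k\mid2m$. Therefore
$$\widehat P_\beta=c+a\,\frac{p^k}{(1-p^k)^2}+b\,\frac{p^{k/2}}{(1+p^{k/2})^2}$$
for constants $a$ and $b$, with $b=0$ if $k$ is odd. By (A) there is no pole at $p=1$, so $a=0$. Thus
$$\widehat P_\beta(e^z)=c+\frac b4-\frac{bk^2}{64}z^2+O(z^4).\tag{7}$$

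**Step 4: $\widehat P_\beta=0$.** Suppose that $k=1$. Then $\widehat P_\beta=c$ is given by (6) with $m=0$. The term $r'=1$ vanishes by Proposition 2(3). The other terms have weight $\beta^2-r'^2+1<\beta^2\le w(v)$, so they vanish too. Hence $c=0$.

Suppose that $k\ge2$. By (1), Lemma 4 and the minimality of $k$, we have $\widehat P_\gamma=0$ for all $\gamma\in\mathcal C$ with $\operatorname{div}\gamma<k$. By (A), the hypothesis of Lemma 6 holds, and so $\widehat N_{1,\beta}=\widehat N_{2,\beta}=0$. By (A) again, $\widehat P_\beta(e^z)=O(z^4)$. Now (7) forces $b=c=0$.

Steps 1 and 4 contradict each other. Hence $\widehat J=0$, and the Theorem is proved. ∎

The equality $J=J^\circ$ also recovers, in positive rank, Oberdieck's formula for the generalized Donaldson–Thomas invariants of vertical sheaves [O, Corollary 6.2].
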